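\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\DeclareMathOperator{\area}{Area}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Spin Selberg zeta functions under pinching]{A short proof of the convergence of spin Selberg zeta functions on degenerating hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stan proved that if a compact hyperbolic spin surface is pinched along geodesics with non-trivial spin structure, then its rescaled Selberg zeta function converges on the whole complex plane. We give a short proof by normal families. Since the Dirac spectrum of a compact surface is real, the zeta function is bounded on every compact set in terms of the genus and three Taylor coefficients of its logarithm at one point. Convergence of the Euler product in a half-plane therefore implies convergence everywhere. The proof needs no spectral theory of surfaces with cusps, no uniform Weyl law and no convergence of eigenvalues.
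\end{abstract}

\maketitle

\section{Introduction}
The subject of this note is the Selberg zeta function of the Dirac operator on a compact hyperbolic surface on which some simple closed geodesics shrink to length zero. For the scalar Laplacian, the analogous problem was studied by Wolpert \cite{Wolpert}, Hejhal \cite{Hejhal} and Schulze \cite{Schulze}, who obtained convergence for $\Re(s)>1/2$ after removing the factors of the pinched geodesics. B\"ar \cite{Bar} showed that the Dirac spectrum of the limit surface is discrete when the spin structure is non-trivial along these geodesics, and Pf\"affle \cite{Pfaffle} proved that the eigenvalues then converge. Under the same hypothesis, Stan \cite{Stan} proved that the zeta function, multiplied by an explicit constant, converges on all of $\CC$. Anghel, Moroianu and Stan \cite{AMS} recently built on this theorem to obtain an asymptotic expansion of the logarithmic derivative.

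The only earlier proof known to us is the one in \cite{Stan}. It establishes a trace formula for surfaces with cusps, using B\"ar's theorem and Moroianu's Weyl law \cite{Moroianu}. A Tauberian argument then gives a Weyl law which is uniform during the degeneration. Together with Pf\"affle's theorem this yields the convergence of the logarithmic derivatives, which are finally integrated along paths avoiding the zeros.

Here we replace all of these steps by the inequality $|(1+v)e^{-v}|\leq e^{|v|^2/2}$ and Vitali's theorem. Apart from textbook facts, the only result we quote is the trace formula on a single \emph{compact} surface.

\subsection{Pinching processes}
Let $M$ be a closed, connected, oriented surface with a hyperbolic metric $g_1$ and a fixed spin structure. Let $\eta_1,\dots,\eta_\kappa$ be disjoint simple closed geodesics, and let $M_0:=M\setminus\bigcup_j\eta_j$, which may be disconnected. Given hyperbolic metrics $g_t$ on $M$, we write $l_t(\mu)$ for the length of the $g_t$-geodesic in the free homotopy class $\mu$.

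\begin{definition}\label{def:pinching}
A family $\{g_t\}_{t\in(0,1]}$ of hyperbolic metrics on $M$ is a \emph{pinching process} along $\eta_1,\dots,\eta_\kappa$ if, as $t\to0$:
\begin{itemize}
\item $g_t$ converges, uniformly on compact subsets of $M_0$, to a complete hyperbolic metric $g_0$ on $M_0$;
\item $l_t(\eta_j)\to0$ for $1\leq j\leq\kappa$.
\end{itemize}
\end{definition}

The definition in \cite{Stan} also asks for continuity at $t>0$ and for convergence of the Fenchel--Nielsen coordinates. We will not use these conditions.

\subsection{The convergence theorem}
The holonomy of the spin structure along a closed geodesic $\mu$ is a sign $\varepsilon(\mu)=\pm1$, and the spin structure is called \emph{non-trivial} along $\mu$ if $\varepsilon(\mu)=-1$. The Selberg zeta function of a complete hyperbolic spin surface $X$ of finite area is
\begin{equation}\label{eq:zeta}
Z_\varepsilon(s,X):=\prod_{\mu}\prod_{m=0}^\infty\left(1-\varepsilon(\mu)e^{-(s+m)l(\mu)}\right),\qquad \Re(s)>1,
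\end{equation}
where $\mu$ runs over the primitive oriented closed geodesics of $X$.

\begin{theorem}[Stan \cite{Stan}]\label{thm:main}
Consider a pinching process along $\eta_1,\dots,\eta_\kappa$ with $\varepsilon(\eta_j)=-1$ for all $j$. Then the zeta functions of $(M,g_t)$ and of $(M_0,g_0)$ extend to entire functions, and
\[
\lim_{t\to0}Z_\varepsilon(s,(M,g_t))\exp\left(-\sum_{j=1}^\kappa\frac{\pi^2}{6\,l_t(\eta_j)}\right)=2^{\kappa(1-2s)}Z_\varepsilon(s,(M_0,g_0))
\]
uniformly on compact subsets of $\CC$.
\end{theorem}

\subsection{The method and its sources}
Up to a factor depending only on the genus, the zeta function of a compact surface is an entire function $F$ of $w=(s-1/2)^2$, given by a Hadamard product of genus one with real zeros. Factorizations of this kind are due to Sarnak \cite{Sarnak} and Voros \cite{Voros}; for the Dirac operator see also Bolte and Stiepan \cite{BS}. Because the zeros are real, the second derivative of $\log F$ at one real point controls the whole product (Proposition \ref{prop:bound}). We choose this point where the Euler product converges.

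The principle is classical. It underlies the theorems of Laguerre and P\'olya on limits of polynomials with real zeros \cite[Chapter VIII]{Levin}, and our estimate is a form of Sz\'asz's inequality \cite{Szasz,Knese}. The convergence of the Euler product in a half-plane is also known: it appears in \cite{Stan}, following the scalar case \cite{Wolpert,Hejhal,Schulze}. We prove it again in full, and we count geodesics by the usual area comparison on a fixed compact subsurface, as \cite{Stan} does. Our contribution is the observation that this half-plane statement already implies Theorem \ref{thm:main}, including the analytic continuation of the limit.

\section{Closed geodesics and their signs}
This section fixes the notation and checks that the sign $\varepsilon$ does not depend on $t$.

For any metric, the oriented orthonormal frame bundle of $M$ is identified with the circle bundle $SM$ of tangent directions. A spin structure is a double cover of $SM$ which is non-trivial on each fibre, and we give $M_0$ the restricted cover. The sign $\varepsilon$ of a closed geodesic is the monodromy of this cover along its curve of tangent directions. This definition makes sense for every immersed loop. It is invariant under regular homotopy, and also under reversal of orientation, because the fibrewise rotation by $\pi$ is homotopic to the identity of $SM$.

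Let $\cP$ be the set of primitive free homotopy classes of oriented loops in $M$, with the $2\kappa$ classes $\eta_j^{\pm1}$ removed. Let $\cP_0\subset\cP$ consist of the classes which contain a loop in $M_0$.

\begin{lemma}\label{lem:classes}
Taking the homotopy class in $M$ is a bijection from the primitive oriented closed geodesics of $(M_0,g_0)$ onto $\cP_0$. The geodesic corresponding to $\mu\in\cP_0$ minimizes $g_0$-length among the loops of $\mu$ contained in $M_0$. The sign of the $g_t$-geodesic in a primitive class $\mu$ is independent of $t\in(0,1]$, and of $t\in[0,1]$ if $\mu\in\cP_0$.
\end{lemma}

\begin{proof}
We use standard facts on curves in surfaces, see \cite[Chapter 1]{Buser} and \cite[Chapter 1]{FM}. By Fatou's lemma $g_0$ has finite area, so its ends are cusps. On the other hand, $(M_0,g_1)$ is the interior of a compact surface with geodesic boundary. For either metric, the closed geodesics in $M_0$ correspond bijectively, preserving primitivity, to the free homotopy classes of $M_0$ which are neither trivial nor homotopic into an end. A loop in $M_0$ representing an element of $\cP$ lies in such a class. Two such classes cannot become equal in $M$, and none becomes a power of some $\eta_j$, since a class in $M$ contains only one closed $g_1$-geodesic. This proves the first two claims.

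For the last one, let $A\to M$ be the annular cover associated with $\mu$. For $t>0$, the $g_t$-geodesic lifts to the central circle of the hyperbolic cylinder $(A,g_t)$. If $\mu\in\cP_0$, lift the $g_0$-geodesic to a loop generating $\pi_1(A)$, and let $A_0\subset A$ be the component of the preimage of $M_0$ which contains it. The components of $M_0$ are $\pi_1$-injective in $M$, so $\pi_1(A_0)=\pi_1(A)$. Hence $(A_0,g_0)$ is also a hyperbolic cylinder, with the lift as its central circle. All these lifts are thus embedded circles in $A$ representing the same generator, so they are smoothly isotopic. The isotopies project to regular homotopies in $M$.
\end{proof}

For $\mu\in\cP_0$ let $l_0(\mu)$ be the length of the corresponding $g_0$-geodesic, and put $l_0(\mu):=\infty$ for $\mu\in\cP\setminus\cP_0$. For $\mu\in\cP$ and $t\in[0,1]$ we set
\[
q_t(\mu):=e^{-l_t(\mu)}\in[0,1).
\]

\section{Estimating the lengths of closed geodesics}
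Remove from $M$ small disjoint open annuli around the curves $\eta_j$, and call the remaining compact surface $K\subset M_0$. \emph{Every loop in a class $\mu\in\cP$ meets $K$}, since otherwise it would be homotopic to a power of some $\eta_j$.

\begin{lemma}\label{lem:lengths}
The quantity $\delta_t:=\sup_{\mu\in\cP}|q_t(\mu)-q_0(\mu)|$ tends to $0$ as $t\to0$.
\end{lemma}

\begin{proof}
Fix $R>0$ and $0<\theta<1$. The closed $2R$-neighbourhood $K'$ of $K$ in $(M_0,g_0)$ is compact, because $g_0$ is complete. So for small $t$, the $g_t$-length and the $g_0$-length of any path in $K'$ differ by a factor of at most $1+\theta$. In particular, a path which starts in $K$ and has length at most $R$ in either metric cannot leave $K'$.

Let $a\leq b$ be the two numbers $l_t(\mu)$, $l_0(\mu)$ in increasing order. If $a>R$, then $e^{-a}-e^{-b}\leq e^{-R}$. If $a\leq R$, the geodesic realizing $a$ meets $K$, so it lies in $K'$. Measuring it in the other metric gives $b\leq(1+\theta)a$, whence $e^{-a}-e^{-b}\leq\theta ae^{-a}\leq\theta$. Thus $\delta_t\leq\max(e^{-R},\theta)$ for small $t$.
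\end{proof}

\begin{lemma}\label{lem:count}
There exists $t_0>0$ such that, for every $\sigma>1$,
\[
\sup_{0\leq t\leq t_0}\ \sum_{\mu\in\cP}q_t(\mu)^\sigma<\infty.
\]
\end{lemma}

\begin{proof}
Choose points $p_1,\dots,p_k$, one in the interior of each component of $K$. The metrics $g_t$ are uniformly equivalent on $K$ for $t\leq t_0$, if $t_0$ is small. Hence there are $L,\rho>0$ with the following properties for all $0<t\leq t_0$. Every point of $K$ is within $g_t$-distance $L$ of some $p_i$. Every loop at $p_i$ of $g_t$-length less than $2\rho$ stays in a fixed disk around $p_i$, and so is contractible.

Write $(M,g_t)=\Gamma_t\backslash\HH$ and choose lifts $\tilde p_i\in\HH$. The geodesic in a class $\mu\in\cP$ meets $K$, so there are an index $i$ and an element $\gamma\in\Gamma_t$ in the conjugacy class $\mu$ with $d(\tilde p_i,\gamma\tilde p_i)\leq l_t(\mu)+2L$. For $x$ in the disk of radius $\rho$ around $\gamma\tilde p_i$ we get
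\[
q_t(\mu)^\sigma\leq e^{\sigma(2L+\rho)}e^{-\sigma d(\tilde p_i,x)}.
\]
For fixed $i$ these disks are disjoint. Integrating over them and summing gives
\[
\sum_{\mu\in\cP}q_t(\mu)^\sigma\leq\frac{k\,e^{\sigma(2L+\rho)}}{\cosh\rho-1}\int_0^\infty e^{-\sigma r}\sinh r\,dr<\infty.
\]
The same bound holds at $t=0$, by Lemma \ref{lem:lengths} and Fatou's lemma.
\end{proof}

\section{The zeta function of a compact surface}
In this section $X=\Gamma\backslash\HH$ is a fixed compact hyperbolic spin surface. By Gauss--Bonnet, $N:=\area(X)/2\pi$ is a positive integer depending only on the genus.

\subsection{The trace formula}
Let $\D^\pm$ be the chiral parts of the Dirac operator, and let $0\leq\lambda_0\leq\lambda_1\leq\cdots$ be the eigenvalues of $\D^-\D^+$, repeated according to multiplicity.

\begin{theorem}[Bolte--Stiepan {\cite[Section 6]{BS}}]\label{thm:trace}
Let $h$ be an even function which, for some $\delta>0$, is holomorphic and $O((1+|\xi|)^{-2-\delta})$ in the strip $|\Im(\xi)|\leq\frac12+\delta$. Put $\check h(x):=\frac1{2\pi}\int_\RR h(\xi)e^{ix\xi}d\xi$. Then
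\[
\sum_{j=0}^\infty h\big(\sqrt{\lambda_j}\big)=\frac N2\int_\RR h(\xi)\,\xi\coth(\pi\xi)\,d\xi+\sum_\mu\sum_{n=1}^\infty\frac{l(\mu)\,\varepsilon(\mu)^n\,\check h(nl(\mu))}{2\sinh(nl(\mu)/2)},
\]
where $\mu$ runs over the primitive oriented closed geodesics and all sums converge absolutely.
\end{theorem}

In \cite{BS} the spin structure is encoded by a character $\chi$ of the preimage of $\Gamma$ in $\mathrm{SL}_2(\RR)$, with values $\pm1$ and $\chi(-I)=-1$. The corresponding double cover of $SX$ is $\ker\chi\backslash\mathrm{SL}_2(\RR)$. The frames along a closed geodesic lift to a path $x\mapsto a\diag(e^{x/2},e^{-x/2})$, $0\leq x\leq l(\mu)$, whose endpoints differ by a lift $\tilde\mu$ of positive trace. So the sign $\chi(\tilde\mu)$ is our $\varepsilon(\mu)$.

\subsection{A global bound from one point}
The integral in the trace formula will be absorbed by the following variant of the square of Barnes' $G$-function:
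\[
B(z):=e^{-z}\prod_{n=1}^\infty\left(1+\frac zn\right)^{2n}e^{-2z+z^2/n}.
\]
The $n$-th factor is $1+O(n^{-2})$ locally uniformly. Hence $B$ is entire, vanishes only at the negative integers, is positive for $z>0$, and satisfies
\begin{equation}\label{eq:B}
-\frac1z\frac{B'}{B}(z)=\frac1z+2\sum_{n=1}^\infty\left(\frac1{n+z}-\frac1n\right).
\end{equation}

\begin{proposition}\label{prop:bound}
There is an entire function $F$, positive on $(\frac14,\infty)$, such that
\begin{equation}\label{eq:factor}
Z_\varepsilon(\tfrac12+z,X)=B(z)^NF(z^2).
\end{equation}
In particular $Z_\varepsilon(\cdot,X)$ extends to an entire function. Writing $f:=\log F$ on $(\frac14,\infty)$, we have for every $w_0>\frac14$ and every $u\in\CC$
\begin{equation}\label{eq:bound}
|F(w_0+u)|\leq\exp\left(f(w_0)+f'(w_0)\Re(u)-\tfrac12f''(w_0)|u|^2\right).
\end{equation}
\end{proposition}

\begin{proof}
Abbreviate $Z=Z_\varepsilon(\cdot,X)$ and define the real-valued function
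\[
f(w):=\log Z(\tfrac12+\sqrt w)-N\log B(\sqrt w),\qquad w>\tfrac14.
\]
Let $w=z^2$ and $w_0=z_0^2$ with $z,z_0>\frac12$. We apply Theorem \ref{thm:trace} to
\[
h(\xi)=\frac1{\xi^2+w}-\frac1{\xi^2+w_0},\qquad \check h(x)=\frac{e^{-z|x|}}{2z}-\frac{e^{-z_0|x|}}{2z_0}.
\]
Logarithmic differentiation of \eqref{eq:zeta} gives
\[
\frac{Z'}Z(\tfrac12+z)=\sum_\mu\sum_{n=1}^\infty\frac{l(\mu)\,\varepsilon(\mu)^ne^{-nl(\mu)z}}{2\sinh(nl(\mu)/2)},
\]
so the sum over geodesics equals $\frac1{2z}\frac{Z'}Z(\frac12+z)$ minus its value at $z_0$. For the integral we use
\[
\pi\xi\coth(\pi\xi)=1+2\sum_{n=1}^\infty\frac{\xi^2}{\xi^2+n^2},\qquad
\int_\RR\frac{\xi^2\,d\xi}{(\xi^2+n^2)(\xi^2+z^2)}=\frac\pi{n+z}\quad(n\geq0).
\]
We may integrate term by term because $h$ has constant sign on $\RR$. By \eqref{eq:B}, the integral term equals $-\frac N{2z}\frac{B'}B(z)$ minus its value at $z_0$. Thus, with $u=w-w_0$ and $a_j:=(\lambda_j+w_0)^{-1}>0$, the trace formula reads
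\begin{equation}\label{eq:resolvent}
f'(w_0+u)-f'(w_0)=\sum_{j=0}^\infty\left(\frac{a_j}{1+a_ju}-a_j\right)=-u\sum_{j=0}^\infty\frac{a_j^2}{1+a_ju}.
\end{equation}
Dividing by $u$ and letting $u\searrow0$, we obtain by monotone convergence
\begin{equation}\label{eq:squares}
\sum_{j=0}^\infty a_j^2=-f''(w_0)<\infty.
\end{equation}
Integrating \eqref{eq:resolvent} and exponentiating, we get
\begin{equation}\label{eq:product}
e^{f(w_0+u)}=e^{f(w_0)+f'(w_0)u}\prod_{j=0}^\infty(1+a_ju)e^{-a_ju}.
\end{equation}
By \eqref{eq:squares} the right-hand side is entire in $u$. So $e^f$ extends to an entire function $F$, and \eqref{eq:factor} follows from the identity theorem.

Finally, every $v\in\CC$ satisfies $|1+v|^2=1+2\Re(v)+|v|^2\leq e^{2\Re(v)+|v|^2}$, that is,
\[
|(1+v)e^{-v}|\leq e^{|v|^2/2}.
\]
Applying this to each factor of \eqref{eq:product} and using \eqref{eq:squares} gives \eqref{eq:bound}.
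\end{proof}

\section{The zeta function under a pinching process}
We return to the setting of Theorem \ref{thm:main} and write, for $t>0$ and $t=0$ respectively,
\[
W_t(s):=Z_\varepsilon(s,(M,g_t))\prod_{j=1}^\kappa e^{-\pi^2/(6l_t(\eta_j))},\qquad
W_0(s):=2^{\kappa(1-2s)}Z_\varepsilon(s,(M_0,g_0)).
\]
By Lemmas \ref{lem:classes} and \ref{lem:count}, $W_0$ is holomorphic and has no zeros in $\Re(s)>1$. For the moment it is defined only there.

\subsection{The factor of a pinched geodesic}
The two orientations of a geodesic of length $l$ and sign $-1$ contribute to \eqref{eq:zeta} the factor
\[
E_l(s):=\prod_{m=0}^\infty\left(1+e^{-(s+m)l}\right)^2.
\]

\begin{lemma}\label{lem:pinched}
As $l\to0$, we have $e^{-\pi^2/(6l)}E_l(s)\to2^{1-2s}$ uniformly on compact subsets of $\Re(s)>1$.
\end{lemma}

\begin{proof}
The function $\phi(x):=\log(1+e^{-x})$ is holomorphic in the strip $|\Im(x)|<1$, where it satisfies $|\phi''(x)|\leq e^{-\Re(x)}$. Moreover $\int_0^\infty\phi(x)\,dx=\sum_{n\geq1}(-1)^{n-1}n^{-2}=\pi^2/12$.

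Let $s$ vary in a compact set and let $l$ be small. By the midpoint rule, $\phi((s+m)l)$ differs by $O(l^2e^{-ml})$ from the average of $\phi$ over the horizontal segment of length $l$ centred at $(s+m)l$. These segments fill the horizontal ray starting at $(s-\frac12)l$, and the errors add up to $O(l)$. By Cauchy's theorem,
\begin{align*}
\sum_{m=0}^\infty\phi((s+m)l)&=\frac1l\left(\int_0^\infty\phi(x)\,dx-\int_0^{(s-1/2)l}\phi(x)\,dx\right)+O(l)\\
&=\frac{\pi^2}{12\,l}-\left(s-\tfrac12\right)\log2+O(l).
\end{align*}
It remains to multiply by $2$ and exponentiate.
\end{proof}

\subsection{Convergence in a half-plane}

\begin{proposition}\label{prop:halfplane}
As $t\to0$, we have $W_t\to W_0$ uniformly on compact subsets of $\Re(s)>3$.
\end{proposition}

\begin{proof}
For $\mu\in\cP$ and $0\leq q<1$ put $\Phi_\mu(q):=\sum_{m\geq0}\log(1-\varepsilon(\mu)q^{s+m})$, so that $\Phi_\mu(0)=0$. Let $S_t(s):=\sum_{\mu\in\cP}\Phi_\mu(q_t(\mu))$. By Lemma \ref{lem:classes} and the hypothesis $\varepsilon(\eta_j)=-1$,
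\[
Z_\varepsilon(s,(M,g_t))=e^{S_t(s)}\prod_{j=1}^\kappa E_{l_t(\eta_j)}(s),\qquad Z_\varepsilon(s,(M_0,g_0))=e^{S_0(s)}.
\]
In view of Lemma \ref{lem:pinched}, it suffices to show that $S_t\to S_0$.

The numbers $q_0(\mu)$ are less than $1$ and square-summable, so their supremum is less than $1$. By Lemma \ref{lem:lengths} there is $q_*<1$ with $q_t(\mu)\leq q_*$ for all $\mu\in\cP$ and all small $t\geq0$. For $q\leq q_*$ and $s$ in a compact subset of $\Re(s)>3$,
\[
|\Phi_\mu'(q)|\leq\frac{q^2}{1-q_*}\sum_{m=0}^\infty(|s|+m)q_*^m\leq Cq^2.
\]
Therefore
\[
|S_t(s)-S_0(s)|\leq C\delta_t\sum_{\mu\in\cP}\left(q_t(\mu)^2+q_0(\mu)^2\right),
\]
which tends to $0$ by Lemmas \ref{lem:lengths} and \ref{lem:count}.
\end{proof}

\subsection{Convergence in the whole plane}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Proposition \ref{prop:bound} to $(M,g_t)$ for $t>0$. We obtain entire functions $F_t$ with
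\begin{equation}\label{eq:Wt}
W_t(\tfrac12+z)=B(z)^NF_t(z^2),
\end{equation}
where $N$ does not depend on $t$. The inequality \eqref{eq:bound} is preserved when $F$ is multiplied by a positive constant, so it holds for $F_t$ and $f_t:=\log F_t$.

On the disk $U:=\{|w-16|<1\}$ we have $\Re(\sqrt w)>3$. By Proposition \ref{prop:halfplane}, the functions
\[
F_t(w)=W_t(\tfrac12+\sqrt w)\,B(\sqrt w)^{-N}
\]
converge uniformly on $U$ to a holomorphic function without zeros. Hence $f_t(16)$, $f_t'(16)$ and $f_t''(16)$ have finite limits as $t\to0$. Now \eqref{eq:bound} gives a constant $C$ such that, for all small $t$,
\[
|F_t(16+u)|\leq e^{C(1+|u|^2)},\qquad u\in\CC.
\]
So the entire functions $F_t$ are locally uniformly bounded on $\CC$ and converge on $U$. By Vitali's theorem they converge, uniformly on compact subsets of $\CC$, to an entire function $F_0$.

By \eqref{eq:Wt}, the functions $W_t$ also converge to an entire function, uniformly on compact subsets of $\CC$. This limit equals $W_0$ on $\Re(s)>3$ by Proposition \ref{prop:halfplane}, and hence on $\Re(s)>1$. Thus $Z_\varepsilon(s,(M_0,g_0))$ extends to an entire function, and the limit is $2^{\kappa(1-2s)}Z_\varepsilon(s,(M_0,g_0))$ on all of $\CC$.
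\end{proof}

\begin{remark*}
The proof gives $Z_\varepsilon(\frac12+z,(M_0,g_0))=2^{2\kappa z}B(z)^NF_0(z^2)$, which contains a functional equation under $z\mapsto-z$. By \eqref{eq:product} and Hurwitz's theorem, the zeros of $F_0$ lie in $(-\infty,0]$. Their identification with the Dirac spectrum of the limit surface is a separate result of \cite{Stan}, which we neither use nor reprove.
\end{remark*}

\end{document}
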